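# A short proof of the triviality of the two-dimensional stochastic Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer, Ryser and Weber showed that solutions of the unrenormalised stochastic Allen–Cahn equation on $\mathbb T^2$ converge, as the noise cutoff is removed, either to zero or to the solution of a damped deterministic equation. We prove their theorem by one energy estimate that covers both regimes, with the same rough initial data and the same topology. The proof uses no solution theory for the $\Phi^4_2$ model, no product estimates for distributions and no stopping times. It also gives convergence of moments, with a rate in the strong-noise regime.

## 1. The theorem and earlier proofs

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, $e_k(x)=\frac1{2\pi}e^{ik\cdot x}$ and $W_\varepsilon=\sum_{|k|\le1/\varepsilon}\beta_ke_k$. The $\beta_k$ are complex Brownian motions with $\mathbb E|\beta_k(t)|^2=t$, independent except that $\beta_{-k}=\bar\beta_k$. Consider

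$$du_\varepsilon=(\Delta u_\varepsilon+u_\varepsilon-u_\varepsilon^3)\,dt+\sigma(\varepsilon)\,dW_\varepsilon,\qquad u_\varepsilon(0)=u^0, \tag{1}$$

and, for a damping coefficient $a\ge0$,

$$\partial_tw=\Delta w+(1-a)w-w^3,\qquad w(0)=u^0. \tag{2}$$

A *mild solution* is a function in $L^4((0,T)\times\mathbb T^2)$ that satisfies Duhamel's formula. This class contains the solution class of [HRW].

**Theorem.** *Let $p\ge4$, $r\ge1$, $-\frac2{7p}<s<0$, $u^0\in B^s_{p,r}(\mathbb T^2)$ and $0<\delta<T$. Equations (1) and (2) have unique mild solutions, almost surely in the case of (1).*

*Suppose that $\sigma\ge0$ is bounded and that $\sigma(\varepsilon)^2\log(1/\varepsilon)\to\lambda^2\in[0,\infty]$. Put $w_\infty=0$. For $\lambda<\infty$, let $w_\lambda$ solve (2) with $a=\frac3{4\pi}\lambda^2$. Then*

$$\lim_{\varepsilon\to0}\ \mathbb E\sup_{\delta\le t\le T}\|u_\varepsilon(t)-w_\lambda(t)\|_{B^s_{p,r}}^p=0 .$$

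*If $\lambda=\infty$, this expectation is $O\big((\sigma^2\log\frac1\varepsilon)^{-p|s|/8}\big)$.*

With convergence in probability, this is the main result of [HRW] (Theorems 1.1, 2.1 and 2.2 there). Two points about the statement need comment.

*The constant.* In [HRW] the damping is printed as $\frac3{8\pi}\lambda^2$. This comes from a slip in their Section 4: the quantity $D_\varepsilon^2=\frac{\sigma^2}{8\pi^2}\sum_{|k|\le1/\varepsilon}(1+|k|^2)^{-1}$ tends to $\lambda^2/4\pi$, not to $\lambda^2/8\pi$. The constant $\frac3{4\pi}$ agrees with their Lemma 3.1 and with [OOR].

*The norm.* We use the usual Besov spaces, defined by smooth dyadic blocks. The paper [HRW] uses the standard theory of these spaces, but displays the norm with sharp Fourier cutoffs. The appendix shows that convergence in probability also holds for that norm read literally. Nothing else depends on the appendix.

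### Earlier proofs

The proof in [HRW] adapts the solution theory of Da Prato and Debussche [DPD]. It imports their Besov bounds for Wick powers, their product estimates, their Schauder-type estimate and their local existence theorem, in several cases with modifications. It then applies the factorisation method and a stopping-time argument, with separate decompositions for $\lambda=\infty$ and $\lambda<\infty$. Oh, Okamoto and Robert [OOR] follow this strategy for the damped wave equation.

Blömker and Tölle [BT] found a simpler argument for part of the theorem. They use the monotonicity of the cubic to bound the error in $L^2$ by a residual in $H^{-1}$. This covers finite $\lambda$ and regular initial data, and they discuss $\lambda=\infty$ only heuristically. I know of no proof of the full theorem other than that of [HRW].

### What is new

We compare $u_\varepsilon$ with $w+z$, where $w$ is deterministic and $z$ is Gaussian. Two observations make the proof short.

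1. **Monotonicity suffices even when $\lambda=\infty$.** The divergent damping is built into $w$ and $z$, and this already makes the residual small. The error $u_\varepsilon-w-z$ needs no damping, so one Gronwall inequality treats all $\lambda\in[0,\infty]$.
2. **No product estimate is needed, even for rough data.** In the residual, Wick powers of $z$ are multiplied only by deterministic functions. We absorb these into the test function, and what remains is the variance of a real random variable.

The self-consistent choice of mass comes from [HRW], the subtraction of a Gaussian process from [DPD], and the residual method from [BT]. Testing against a power of the unknown is classical; see [MW] for $\Phi^4_2$. No result of these papers is used below.

## 2. Preliminaries

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb T^2)$ and $L^q_TX=L^q(0,T;X)$. Constants in $\lesssim$ are deterministic and independent of $\varepsilon$ and $a$. They may depend on $T$, $\delta$, $u^0$, $\sup\sigma$ and the exponents.

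Besides the inequalities of Hölder, Young and Hausdorff–Young and classical facts about the heat equation, we use four textbook results.

**(F1)** The Besov norm is $\|f\|_{B^s_{p,r}}=\|(2^{js}\|\Delta_jf\|_p)_{j\ge0}\|_{\ell^r}$. The symbol of $\Delta_j$ is bounded by $1$ and supported in $|k|\lesssim2^j$. For $s<0$ we have $L^p\hookrightarrow B^s_{p,r}$ and
$$\|e^{t\Delta}f\|_q\lesssim t^{\frac s2-\frac1p+\frac1q}\|f\|_{B^s_{p,r}}\qquad(p\le q\le\infty,\ 0<t\le T).$$
See [BCD, Chapter 2].

**(F2)** The kernel $G$ of $(1-\Delta)^{-1}$ on $\mathbb T^2$ satisfies $|G(x)|+|\nabla G(x)|\lesssim|x|^{-1}$. Hence $G,\nabla G\in L^q$ for $q<2$.

**(F3)** If $X,Y$ are jointly Gaussian and centred, their Wick powers satisfy $\mathbb E[{:}X^n{:}\,{:}Y^n{:}]=n!\,(\mathbb E XY)^n$. A polynomial $P$ of degree at most $3$ in jointly Gaussian variables satisfies $\|P\|_{L^p(\Omega)}\le C_p\|P\|_{L^2(\Omega)}$. See [J, Chapters 3 and 5].

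**(F4)** (Kolmogorov's criterion.) Let $X$ be a continuous centred real Gaussian process on $[0,T]$ with $X_0=0$ and $\mathbb E|X_t-X_{t'}|^2\le L^2|t-t'|^\theta$, where $\theta>0$. Then $\|\sup_t|X_t|\|_{L^p(\Omega)}\le C_{p,\theta,T}L$. See [RY, Section I.2].

### Existence and uniqueness

Let $h_0(t)=e^{t\Delta}u^0$. Apply (F1) with $q=\infty$ and with $q=3p/2\ge6$. Since $|s|<2/(7p)$ and $p\geq4$,

$$\|h_0(t)\|_\infty\lesssim t^{-2/7},\qquad\|h_0(t)\|_6\lesssim t^{-10/(21p)}. \tag{3}$$

In particular, $h_0\in L^3_TL^\infty\cap L^{2p}_TL^6$. From now on we allow $a\ge0$ in (2) to be a continuous function of $t\in[0,T]$, and we put $A(t)=\int_0^ta$.

**Lemma 1.** *Let $h\in C((0,T];C^\infty(\mathbb T^2))\cap L^3_TL^\infty$. The problem*
$$\partial_ty=(\Delta+1-a)y-(h+y)^3,\qquad y(0)=0,$$
*has a solution $y\in C([0,T]\times\mathbb T^2)$, classical for $t>0$, with $|y|\le e^T\int_0^T\|h\|_\infty^3\,dt$.*

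*Proof.* Since $\|h\|_\infty^3$ is integrable, Picard iteration in the supremum norm gives a local solution. It is classical for $t>0$ and continues as long as it stays bounded. Where $y>0$ we have $(\partial_t-\Delta-1)y\le\|h\|_\infty^3$. The maximum principle therefore gives $y(t)\le\int_0^te^{t-\tau}\|h\|_\infty^3\,d\tau$. The same argument applies to $-y$. ∎

To solve (1), apply the lemma with $a=0$ and
$$h=e^th_0+\sigma\int_0^te^{(t-\tau)(\Delta+1)}dW_\varepsilon,$$
and put $u_\varepsilon=h+y$. The stochastic integral is a trigonometric polynomial with continuous coefficients.

To solve (2), take $h=e^{t-A(t)}h_0$ and put $w=h+y$. By (3),

$$\|w\|_{L^{2p}_TL^6}\lesssim1,\qquad\sup_{[\delta,T]}\|w\|_\infty\lesssim e^{-A(\delta)}+\int_0^Te^{-3A(t)}t^{-6/7}dt. \tag{4}$$

Moreover $\|u_\varepsilon(t)-w(t)\|_\infty\to0$ as $t\downarrow0$, because $A(t)\|h_0(t)\|_\infty\to0$.

For uniqueness, let $\eta=u_1-u_2$ be the difference of two mild solutions of the same equation. Then
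$$\partial_t\eta=(\Delta+1-a)\eta-(u_1^3-u_2^3),\qquad\eta(0)=0,$$
with $a=0$ in the case of (1). Mollify in space, test with the mollified $\eta$, and pass to the limit using $\eta\in L^4$ and $u_1^3-u_2^3\in L^{4/3}$. Since $(u_1^3-u_2^3)\eta\ge0$, we get $\|\eta(t)\|_2^2\le2\int_0^t\|\eta\|_2^2$. Hence $\eta=0$.

## 3. Proof of convergence

### Step 1. The approximate solution

For $m\ge1$ let
$$M(m)=\frac{3\sigma^2}{8\pi^2}\sum_{|k|\le1/\varepsilon}\frac1{m+|k|^2}.$$
This function is continuous, nonnegative and nonincreasing. So there is a unique $m=m(\varepsilon)\ge1$ with $m-1=M(m)$. Termwise subtraction gives $0\le M(1)-M(m)\le C\sigma^2(m-1)$, and hence

$$\frac{M(1)}{1+C\sigma^2}\le m-1\le M(1),\qquad\text{where}\quad M(1)=\frac{3\sigma^2}{4\pi}\Big(\log\frac1\varepsilon+O(1)\Big).$$

If $\lambda=\infty$, then $m\gtrsim\sigma^2\log(1/\varepsilon)\to\infty$. If $\lambda<\infty$, then $\sigma\to0$ and $m-1\to\frac3{4\pi}\lambda^2$. In both cases

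$$\sigma m^{-\theta}\to0\qquad\text{for every }\theta>0. \tag{5}$$

Write $\mu_k=m+|k|^2$. Comparison with an integral gives

$$\sum_{k\in\mathbb Z^2}\mu_k^{-1-\theta}\lesssim m^{-\theta}\qquad(\theta>0). \tag{6}$$

Define
$$z(t)=\sigma\int_0^te^{(t-\tau)(\Delta-m)}dW_\varepsilon(\tau).$$
Its covariance is
$$\mathbb E\,z(t,x)z(t,x')=\sum_kc_k(t)e^{ik\cdot(x-x')},\qquad c_k(t)=\frac{\sigma^2}{8\pi^2}\,\frac{1-e^{-2t\mu_k}}{\mu_k}\,\mathbf 1_{|k|\le1/\varepsilon}.$$
Let $v(t)=\sum_kc_k(t)$ be its variance. The choice of $m$ gives $0\le m-1-3v(t)\le\sigma^2\sum_k\mu_k^{-1}e^{-2t\mu_k}$. By Minkowski's inequality and (6),

$$\|m-1-3v\|_{L^{2p}(0,T)}\lesssim\sigma^2m^{-1/(2p)}\to0. \tag{7}$$

Finally, let $w$ solve (2) with

$$a=\tfrac3{4\pi}\lambda^2\quad\text{if }\lambda<\infty,\qquad\qquad a(t)=3v(t)\quad\text{if }\lambda=\infty.$$

In both cases $\|3v-a\|_{L^{2p}(0,T)}\to0$. If $\lambda<\infty$, then $w=w_\lambda$. If $\lambda=\infty$, then (7) gives $A(t)\ge mt-C$ on $[0,T]$, and (4) yields

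$$\sup_{[\delta,T]}\|w\|_\infty\lesssim m^{-1/7}\qquad(\lambda=\infty). \tag{8}$$

It remains to show that $z$ and $u_\varepsilon-w-z$ are small.

### Step 2. Two Gaussian estimates

**Lemma 2.** $\ \big\|\sup_{[0,T]}\|z\|_{B^s_{p,r}}\big\|_{L^p(\Omega)}\lesssim\sigma m^{-|s|/8}$.

*Proof.* Let $\theta=|s|/4$. The $k$th Fourier mode of $z$ is an Ornstein–Uhlenbeck process started at $0$. Its increment between times $t$ and $t'$ has variance at most
$$\sigma^2\mu_k^{-1}(1-e^{-\mu_k|t-t'|})\le\sigma^2\mu_k^{\theta-1}|t-t'|^\theta\le\sigma^2m^{-\theta}(1+|k|^2)^{2\theta-1}|t-t'|^\theta.$$
Summing over $|k|\lesssim2^j$ gives, for every $x$,
$$\mathbb E|\Delta_jz(t,x)-\Delta_jz(t',x)|^2\lesssim\sigma^2m^{-\theta}2^{4\theta j}|t-t'|^\theta.$$
Apply (F4) for each $x$, take $p$th powers and integrate in $x$. This gives
$$\big\|\sup_t\|\Delta_jz\|_p\big\|_{L^p(\Omega)}\lesssim\sigma m^{-|s|/8}2^{j|s|/2}.$$
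Now multiply by $2^{js}$ and sum over $j$. ∎

The Wick powers of $z$ are $Z_1=z$, $Z_2=z^2-v$ and $Z_3=z^3-3vz$.

**Lemma 3.** *Let $0<\theta<\frac12$ and $n\in\{1,2,3\}$. Uniformly in $t$ and in deterministic real functions $\phi$,*
$$\Big\|\int_{\mathbb T^2}\phi\,Z_n(t)\,dx\Big\|_{L^p(\Omega)}\lesssim\sigma m^{-\theta}\|\phi\|_{1/(1-\theta)}.$$

*Proof.* By (F3) it suffices to bound the second moment. Write $\hat\phi(k)=\int\phi\,e^{-ik\cdot x}dx$, and let $c^{*n}$ be the $n$-fold convolution of the sequence $(c_k(t))_k$. Wick's formula and Hölder's inequality give
$$\mathbb E\Big(\int\phi Z_n\Big)^2=n!\sum_k(c^{*n})_k|\hat\phi(k)|^2\le n!\,\|c^{*n}\|_{\ell^{1/(1-2\theta)}}\,\|\hat\phi\|_{\ell^{1/\theta}}^2.$$
By the Hausdorff–Young inequality, $\|\hat\phi\|_{\ell^{1/\theta}}\lesssim\|\phi\|_{1/(1-\theta)}$. Define $d>1$ by $1/d=1-2\theta/n$. Since $0\le c_k\le\sigma^2/\mu_k$, Young's convolution inequality and (6) give
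$$\|c^{*n}\|_{\ell^{1/(1-2\theta)}}\le\|c\|_{\ell^d}^n\lesssim\big(\sigma^2m^{-2\theta/n}\big)^n\lesssim\sigma^2m^{-2\theta}.\qquad∎$$

### Step 3. The energy estimate

Put $b=w+z$ and $\rho=u_\varepsilon-b$. The noise cancels in this difference. By Section 2, $\rho$ is continuous on $[0,T]\times\mathbb T^2$ with $\rho(0)=0$. For $t>0$ it is a classical solution of

$$\partial_t\rho=\Delta\rho+\rho-\big((b+\rho)^3-b^3\big)-f, \tag{9}$$

where $f=b^3-w^3-aw-(m+1)z$. Expanding the cube gives

$$f=(3v-a)w+\sum_{n=1}^3g_nZ_n,\qquad g_1=3w^2+3v-m-1,\quad g_2=3w,\quad g_3=1. \tag{10}$$

The functions $g_n$ are deterministic. By (4) and (7), they are bounded in $L^p_TL^3$ uniformly in $\varepsilon$. This is the purpose of the choice of $m$: the possibly divergent terms $3v$ and $m$ cancel in $g_1$.

Write $\|f\|_{-1,q}=\|G*f\|_q+\|\nabla G*f\|_q$.

**Lemma 4.** *For $2\le q<\infty$, almost surely,* $\ \sup_{[0,T]}\|\rho\|_q^q\lesssim\int_0^T\|f\|_{-1,q}^q\,dt$.

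*Proof.* Let $F=G*f$, so that $f=F-\Delta F$. Multiply (9) by $|\rho|^{q-2}\rho$ and integrate by parts. Since $(b+\rho)^3-b^3$ has the sign of $\rho$, we may discard that term:
$$\frac1q\frac d{dt}\|\rho\|_q^q\le\int\Big(|\rho|^q+|F||\rho|^{q-1}-(q-1)|\rho|^{q-2}\big(|\nabla\rho|^2+\nabla\rho\cdot\nabla F\big)\Big)dx.$$
We have $|\nabla\rho|^2+\nabla\rho\cdot\nabla F\ge-\frac14|\nabla F|^2$. By Young's inequality, the right side is therefore at most $C_q(\|\rho\|_q^q+\|F\|_q^q+\|\nabla F\|_q^q)$. Gronwall's inequality finishes the proof. ∎

### Step 4. Conclusion

Let $K$ be one of $G,\partial_1G,\partial_2G$. For fixed $t$ and $x$,
$$K*(g_nZ_n)(x)=\int\phi\,Z_n,\qquad\phi=K(x-\cdot)\,g_n.$$
The function $\phi$ is deterministic. By Hölder's inequality and (F2),
$$\|\phi\|_{9/8}\le\|K\|_{9/5}\|g_n\|_3\lesssim\|g_n\|_3 .$$
Apply Lemma 3 with $\theta=\frac19$, take $p$th powers, and integrate in $x$ and $t$:
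$$\mathbb E\int_0^T\|g_nZ_n\|_{-1,p}^p\,dt\lesssim(\sigma m^{-1/9})^p\int_0^T\|g_n\|_3^p\,dt\lesssim(\sigma m^{-1/9})^p.$$
For the first term of (10), use $\|K*w\|_\infty\le\|K\|_{6/5}\|w\|_6$, then the Cauchy–Schwarz inequality in time and (4). Together with Lemma 4, this gives

$$\mathbb E\sup_{[0,T]}\|\rho\|_p^p\lesssim\mathbb E\int_0^T\|f\|_{-1,p}^p\,dt\lesssim(\sigma m^{-1/9})^p+\|3v-a\|_{L^{2p}(0,T)}^p\longrightarrow0. \tag{11}$$

Now write
$$u_\varepsilon-w_\lambda=(w-w_\lambda)+z+\rho,$$
and recall that $L^p\hookrightarrow B^s_{p,r}$. The first term is zero if $\lambda<\infty$, and is controlled by (8) otherwise. The second tends to zero by Lemma 2 and (5), and the third by (11).

If $\lambda=\infty$, the three bounds are $O(m^{-1/7})$, $O(m^{-|s|/8})$ and $O(m^{-1/9})$ in $L^p(\Omega)$. Since $m\gtrsim\sigma^2\log(1/\varepsilon)$, the stated rate follows. This proves the theorem. ∎

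## Appendix. Sharp Fourier cutoffs

Let $\tilde B$ be the norm obtained from $B^s_{p,r}$ by taking $\Delta_j$ to be the projection onto $2^{j-1}\le|k|<2^j$, and $\Delta_0$ the projection onto constants. These projections are not uniformly bounded on $L^p$, as a consequence of [F]. We show that nevertheless $u_\varepsilon-w_\lambda\to0$ in probability in $C([\delta,T];\tilde B)$.

*Reduction.* The smooth blocks are uniformly bounded on $L^p$, and each meets boundedly many sharp ones. So $u^0\in\tilde B$ implies $u^0\in B^s_{p,r}$, and everything above applies. The proof of Lemma 2 holds verbatim for $\tilde B$.

Put $\gamma=1-\frac2p+\frac s2\in(0,1)$. Bernstein's inequality $\|\Delta_jg\|_p\lesssim2^{j(1-2/p)}\|\Delta_jg\|_2$ gives $H^\gamma\hookrightarrow\tilde B$. If $\lambda=\infty$, then (8) on $I=[\delta/2,T]$ and Duhamel's formula for $\Delta+1-a$ give $w\to0$ in $C([\delta,T];H^\gamma)$.

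It remains to prove that $\rho\to0$ in this space. Put $\kappa=|s|/6$. Below, $o(\cdot)$ is meant in probability.

*A rate in $L^2$.* We claim that
$$\sup_{[0,T]}\|\rho\|_2=o(m^{\kappa-1/2}).$$
For $\lambda<\infty$ this follows from (11), because $m$ is bounded. For $\lambda=\infty$ we have $f=\sum g_nZ_n$. Choose $\theta\in(\frac12-\kappa,\frac12)$ and put $\nu=1/(1-\theta)<2$. Lemma 3 and Young's inequality give
$$\mathbb E\|K*(g_nZ_n)\|_2^2\lesssim m^{-2\theta}\big\||K|^\nu*|g_n|^\nu\big\|_{2/\nu}^{2/\nu}\le m^{-2\theta}\|K\|_\nu^2\|g_n\|_2^2.$$
The claim follows from Lemma 4 with $q=2$.

*Smoothing.* Rewrite (9) as
$$(\partial_t-\Delta+m)\rho=R-(\rho^3+f),\qquad R=(m+1-3b^2)\rho-3b\rho^2.$$
By (11) and $L^{4/3}\hookrightarrow H^{-1}$, we have $\|\rho^3+f\|_{L^p(I;H^{-1})}=o(1)$. Since $L^{2/(1+\kappa)}\hookrightarrow H^{-\kappa}$,
$$\|R\|_{H^{-\kappa}}\lesssim\big(m+\|b\|_{4/\kappa}^2\big)\|\rho\|_2+\|b\|_{2/\kappa}\|\rho\|_4^2.$$
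On $I$, the function $w$ is uniformly bounded and $z$ is Gaussian with variance at most $m$. Thus $\mathbb E\|b(t)\|_q^q\lesssim m^{q/2}$ for every finite $q$. Hence $\|R\|_{L^p(I;H^{-\kappa})}=o(m^{1/2+\kappa})$.

For $\alpha\in\{\kappa,1\}$ and $0<t\le T$,
$$\|e^{t(\Delta-m)}\|_{H^{-\alpha}\to H^\gamma}\lesssim e^{-mt}t^{-(\gamma+\alpha)/2}.$$
The right side has norm $O(m^{(\alpha-1)/2+s/4})$ in $L^{p/(p-1)}(0,T)$. Duhamel's formula from time $\delta/2$ and Hölder's inequality now give
$$\sup_{[\delta,T]}\|\rho\|_{H^\gamma}\lesssim\|\rho(\delta/2)\|_2+o(m^{s/4})+o(m^{3\kappa/2+s/4})=o(1).\qquad∎$$
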